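\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\erf}{erf}

\title{The Shape of a Random $t$-Core Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The shape of a random $t$-core partition of $N$ has been studied for fixed $t$, and for $t$ so large that almost every partition of $N$ is a $t$-core. We determine it whenever $t$ and $N$ tend to infinity, with no condition on their relative size. The limit shapes form a family indexed by $t^2/N$ and given by quotients of theta series. This family joins the integral of the error function to Vershik's curve.

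We also find the distribution of the largest part in all ranges. It undergoes infinitely many phase transitions, at $t \sim \frac{\sqrt6}{\pi k(k+1)}\sqrt N\log N$ for $k=1,2,\dots$. Between transitions the limit is a Gumbel law, and at each transition it is an explicit law of a different type. The proofs rest on a local limit theorem that is uniform in $t$ and $N$.
\end{abstract}

\section{Introduction and statement of results}

To a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ of $|\lambda|=N$, attach the set of \textit{beads}
\[
S(\lambda)=\{\lambda_i-i+\tfrac12 : i\ge1\}\subset\Z+\tfrac12 .
\]
The hook lengths of $\lambda$ are the positive differences $s-s'$ with $s\in S(\lambda)$ and $s'\notin S(\lambda)$. Thus $\lambda$ is a \textit{$t$-core}, meaning that it has no hook of length $t$, exactly when $S(\lambda)-t\subset S(\lambda)$.

The \textit{profile} $\omega_\lambda$ is the boundary of the Young diagram after a rotation by $45^\circ$. It is linear between consecutive integers, and
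\begin{equation}\label{eqn:profile}
\omega_\lambda(y)=y+2\,\#\{s\in S(\lambda): s>y\}\qquad(y\in\Z).
\end{equation}
We rescale it to $\bar\omega_\lambda(x)=N^{-1/2}\omega_\lambda(x\sqrt N)$, so that the area between $\bar\omega_\lambda(x)$ and $|x|$ is $2$.

For prime $t$, the $t$-cores of $N$ label the characters of $S_N$ of $t$-defect zero, and the $t$-core of an arbitrary partition determines its block \cite{JK}. Granville and Ono \cite{GO} showed that every $N$ has a $t$-core when $t\ge4$. Our subject is what a typical one looks like. Throughout, $\PP_N$ and $\EE_N$ denote probability and expectation for a uniformly random $t$-core $\lambda$ of $N$.

When $t>(1+\varepsilon)\frac{\sqrt6}{2\pi}\sqrt N\log N$, almost all partitions of $N$ are $t$-cores \cite{Morotti}, and the classical theory applies. The rescaled profile tends to Vershik's curve \cite{Vershik}, and the largest part obeys the Gumbel law of Erd\H{o}s and Lehner \cite{EL}.

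For fixed $t$, Lulov and Pittel \cite{LP} studied the $t$-core of a uniformly random partition in 1999, and found that its boundary converges to a random polygonal curve. Ayyer and Sinha \cite{AS} proved a gamma limit law for its size. Other measures on $t$-cores, again with $t$ fixed, are treated by Lam \cite{Lam}, Rostam \cite{Rostam}, and Linusson and \"Ozdemir \cite{LO}. Exact formulas for the $n$-point functions of $t$-cores are given by Yang \cite{Yang}.

Between these two extremes, Tyler \cite{Tyler} found the asymptotic number of $t$-cores of $N$. To our knowledge, the problem of finding their shape has remained open for every rate of growth of $t$ in between. We solve it here for all rates at once.

Let $\sigma(i)$ be the sum of the divisors of $i$, and put
\begin{equation}\label{eqn:A}
A(v)=\frac1{24v^2}-\sum_{i\ge1}\sigma(i)e^{-2\pi iv}
=\frac1{4\pi v}-\frac1{24}+\frac1{v^2}\sum_{i\ge1}\sigma(i)e^{-2\pi i/v}.
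\end{equation}
Here $i$ is a summation index, and the second equality is the transformation law of the Eisenstein series $E_2$. The function $A$ is a continuous decreasing bijection of $(0,\infty)$ onto itself \cite[\S5.3]{Tyler}. Given $\kappa>0$, define $v$ by $A(v)=1/\kappa$, and let
\begin{equation}\label{eqn:rho}
\rho_v(u)=\frac{\sum_{h\in\Z+\frac12,\ h>0}e^{-\pi v(u+h)^2}}{\sum_{h\in\Z+\frac12}e^{-\pi v(u+h)^2}},
\qquad
\Omega_\kappa(x)=|x|+2\int_{|x|}^\infty\rho_v\Big(\frac y{\sqrt\kappa}\Big)\,dy .
\end{equation}
Unless stated otherwise, the parameters attached to $t$ and $N$ are
\begin{equation}\label{eqn:parameters}
\kappa=\frac{t^2}N,\qquad A(v)=\frac N{t^2},\qquad \beta=\frac{2\pi v}t .
\end{equation}

\begin{thm}\label{thm:shape}
Let $t\to\infty$ and $N\to\infty$ in any manner.
\begin{enumerate}[(i)]
\item We have $\sup_{x\in\R}|\bar\omega_\lambda(x)-\Omega_\kappa(x)|\to0$ in probability.
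\item Uniformly in $x$,
\[
\EE_N\big(\bar\omega_\lambda(x)-\Omega_\kappa(x)\big)^2\ll\frac1{\min(t,\sqrt N)} .
\]
\item The map $\kappa\mapsto\Omega_\kappa$ extends to $[0,\infty]$, continuously for uniform convergence, with
\[
\Omega_0(x)=x\erf\Big(\frac x2\Big)+\frac2{\sqrt\pi}e^{-x^2/4},
\qquad
\Omega_\infty(x)=\frac{2\sqrt6}\pi\log\Big(2\cosh\frac{\pi x}{2\sqrt6}\Big).
\]
\end{enumerate}
\end{thm}

The curve $\Omega_\infty$ is Vershik's. It therefore appears as soon as $t/\sqrt N\to\infty$, well before $t$-cores make up a positive proportion of all partitions. In the whole range $t\to\infty$, $t=o(\sqrt N)$, the limit is the single curve $\Omega_0$.

In the range $t\asymp\sqrt N$, where the shape changes, we also describe the fluctuations. Let $X$ have density $e^{-\pi vx^2}/\sum_{k\in\Z}e^{-\pi v(x+k)^2}$ on $\R$, and set
\[
\langle f,g\rangle=\EE\,\Cov\big(f(X),g(X)\mid X\bmod1\big).
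\]
Let $B_u(x)=\#\{k\in\Z_{\ge0}:x-k-\frac12>u\}$. Write $B_u^\perp$ for $B_u$ minus its orthogonal projection onto the span of $x$ and $x^2$.

\begin{thm}\label{thm:clt}
Suppose $t\to\infty$ and $t^2/N$ has a limit in $(0,\infty)$. Define $\langle\cdot,\cdot\rangle$ using the limiting value of $v$. Then the finite-dimensional distributions of
\[
u\longmapsto\sqrt{N/t}\,\big(\bar\omega_\lambda(u\sqrt\kappa)-\Omega_\kappa(u\sqrt\kappa)\big)
\]
converge to those of a centered Gaussian process with covariance $4\langle B_u^\perp,B_{u'}^\perp\rangle$.
\end{thm}

The largest part depends on $t$ more delicately than the profile does. A single formula covers all ranges. Define
\begin{equation}\label{eqn:DM}
D(y)=\sum_{k\in\Z}\exp\Big(\beta ky-\beta t\binom k2\Big),\qquad M(x)=\int_x^\infty\frac{dy}{D(y)} .
\end{equation}

\begin{thm}\label{thm:edge}
If $t\to\infty$ and $N\to\infty$ in any manner, then
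\[
\sup_{x\ge0}\big|\PP_N(\lambda_1\le x)-e^{-M(x)}\big|\to0 .
\]
\end{thm}

Evaluating $M$ gives the following limit laws.

\begin{thm}\label{thm:phases}
Let $t\to\infty$ and $N\to\infty$, and fix $h\in\R$ and an integer $k\ge1$. Put
\[
b=\frac{\pi}{\sqrt{6N}},\qquad \Delta_k=\binom k2bt+\log b .
\]
\begin{enumerate}[(i)]
\item Suppose $t=o(\sqrt N\log N)$, and define $x_0$ by $M(x_0)=1$. Then $x_0\sim t\sqrt{\frac{\log t}{\pi v}}$ and
\[
\PP_N\Big(\lambda_1\le x_0+\frac{hx_0}{2\log t}\Big)\to\exp(-e^{-h}).
\]
If $t=o(\sqrt N)$, then $x_0\sim2\sqrt{N\log t}$.
\item If $\Delta_k\to-\infty$ and $\Delta_{k+1}\to+\infty$, then
\[
\PP_N\Big(\lambda_1\le\frac{(k-1)t}2+\frac{h-\log b}{kb}\Big)\to\exp\Big(-\frac{e^{-h}}k\Big).
\]
\item If $\Delta_{k+1}\to a\in\R$, then
\[
\PP_N\Big(\lambda_1\le kt+\frac hb\Big)\to\exp\Big(-e^{-a}\int_h^\infty\frac{e^{-kw}}{1+e^w}\,dw\Big).
\]
\end{enumerate}
\end{thm}

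The case $k=1$ of part (ii) is the Erd\H{o}s--Lehner law. The threshold $\frac{\sqrt6}{2\pi}\sqrt N\log N$ at which that law stops holding is only the first of infinitely many. Indeed, if $t\sim\tau\sqrt N\log N$ with $\tau>0$, then parts (ii) and (iii) give
\[
\frac{\lambda_1}{\sqrt N\log N}\to\min_{k\ge1}\Big(\frac{\sqrt6}{2\pi k}+\frac{(k-1)\tau}2\Big)
\]
in probability. This function of $\tau$ has a corner at each point $\frac{\sqrt6}{\pi k(k+1)}$.

Finally, we treat the setting of \cite{LP,AS} with $t$ growing.

\begin{cly}\label{cly:core}
Let $t\to\infty$ and $n\to\infty$ in any manner, and put $v_0=t/\sqrt{24n}$. Let $\lambda$ be the $t$-core of a uniformly random partition of $n$. Then, in probability,
\[
\frac{|\lambda|}{t^2A(v_0)}\to1\qquad\text{and}\qquad\sup_x\big|\bar\omega_\lambda(x)-\Omega_{1/A(v_0)}(x)\big|\to0 .
\]
\end{cly}

Section~\ref{sec:sketch} sets up a model with independent coordinates and outlines the argument. Section~\ref{sec:fourier} bounds its characteristic function, which is the main step. Section~\ref{sec:lemmas} collects estimates for moments and for $\rho_v$ and $D$. We prove the local limit theorem in \S\ref{sec:llt}, the results on the profile in \S\ref{sec:shape}, and those on the largest part in \S\ref{sec:edge}.

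\section*{Notation}

We write $e(x)=e^{2\pi\sqrt{-1}\,x}$, and $\|x\|$ for the distance from $x$ to $\Z$. Implied constants, and the positive constant $c$, are absolute unless we say otherwise. The centered Gaussian density on $\R^2$ with covariance matrix $C$ is denoted $\varphi_C$.

We use two further scales,
\[
H=\max(1,v^{-1/2}),\qquad m=\frac t{\max(1,v)} .
\]
By \eqref{eqn:A}, $A(v)\asymp v^{-1}$ for $v\le1$ and $A(v)\asymp v^{-2}$ for $v\ge1$. Hence
\begin{equation}\label{eqn:scales}
m\asymp\min(t,\sqrt N),\qquad Hm\asymp\sqrt N,\qquad\beta=\frac{2\pi}{H^2m}.
\end{equation}
In particular, $t,N\to\infty$ is equivalent to $m\to\infty$. We always take $m$ to be sufficiently large.

\section{Sketch of the proofs}\label{sec:sketch}

We use the coordinates of Garvan, Kim, and Stanton \cite{GKS}. For $1\le j\le t$, call $j-\frac12+t\Z$ the $j$th \textit{runner}. The beads of a $t$-core on this runner occupy all positions up to a last one, which we write as $j-\frac12+t(n_j-1)$. This identifies $t$-cores with the vectors $(n_1,\dots,n_t)\in\Z^t$ of sum zero, and
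\[
|\lambda|=\sum_jw_j(n_j),\qquad\text{where}\quad w_j(n)=t\binom n2+jn .
\]

Following the conditioning method of Fristedt \cite{Fristedt} and Vershik \cite{Vershik}, we drop both constraints. Let $\PP$ be the law under which the $n_j$ are independent and
\begin{equation}\label{eqn:model}
\PP(n_j=n)\ \propto\ e^{-\beta(w_j(n)-n/2)}\ \propto\ e^{-\pi v(n+a_j)^2},\qquad a_j=\frac{2j-t-1}{2t}.
\end{equation}
Then $\PP_N$ is exactly $\PP$ conditioned on the event
\begin{equation}\label{eqn:event}
\sum_jn_j=0,\qquad\sum_jw_j(n_j)=N .
\end{equation}

Put $x_j=n_j+a_j$, so that the last bead on runner $j$ is at $t(x_j-\frac12)$. For $s\in\Z+\frac12$, it follows directly from \eqref{eqn:model} that
\begin{equation}\label{eqn:one-point}
\PP(s\text{ is a bead})=\rho_v(s/t),\qquad\PP(s\text{ is the last bead on its runner})=\frac1{D(s)} .
\end{equation}
For the second identity, note that
\begin{equation}\label{eqn:D-theta}
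D(y)=e^{\pi vw^2}\sum_{k\in\Z}e^{-\pi v(w-k)^2},\qquad w=\frac yt+\frac12 .
\end{equation}
In the independent model, Theorem~\ref{thm:shape} is therefore a law of large numbers, and Theorem~\ref{thm:edge} is a Poisson approximation.

The difficulty lies in returning to $\PP_N$. The event \eqref{eqn:event} has probability of order $H^{-3}m^{-2}$. When $t$ grows slowly, this is far smaller than the probability of a large deviation of the profile, so we cannot simply divide by it.

Instead we prove a local limit theorem for the two sums in \eqref{eqn:event} taken over any sufficiently large set of runners. The law of the remaining runners under $\PP_N$ then has a bounded and asymptotically explicit density with respect to $\PP$.

\section{Bounding the characteristic function}\label{sec:fourier}

Fix $\eta>0$. We call $I\subset\{1,\dots,t\}$ \textit{$\eta$-large} if it contains at least $\eta m$ consecutive integers from $[1,m]$. Let
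\[
\psi_j(\xi,\alpha)=\EE\,e\big(\xi n_j+\alpha w_j(n_j)\big).
\]
Constants in this section may depend on $\eta$.

\begin{prop}\label{prop:fourier}
Let $I$ be $\eta$-large, and let $\mathfrak M$ be the rectangle $|\xi|\le\frac1{2H}$, $|\alpha|\le\frac1{2H^2m}$. Then
\[
\prod_{j\in I}|\psi_j(\xi,\alpha)|\le\exp\big(-cm(H^2\xi^2+H^4m^2\alpha^2)\big)\qquad\text{on }\mathfrak M,
\]
and
\[
\iint_{[-\frac12,\frac12]^2\setminus\mathfrak M}\ \prod_{j\in I}|\psi_j(\xi,\alpha)|\,d\xi\,d\alpha\ll H^{-3}e^{-cm}.
\]
\end{prop}

The factor $H^{-3}$ is essential, since $H$ is not bounded in terms of $m$. We obtain it from ten of the runners, and the exponential decay from the others.

For $L\ge1$, put $d_L(x)=\min(1,L\|x\|)$. This function is subadditive, and $d_L(kx)\le d_{Lk}(x)$ for positive integers $k$.

\begin{lma}\label{lma:average}
For $L\ge1$, $x\in\R$ and any integer $K\ge1$,
\[
\frac1K\sum_{k=1}^Kd_L(kx)^2\gg d_{LK}(x)^2 .
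\]
\end{lma}

\begin{proof}
We may take $0\le x\le\frac12$. If $Kx\le\frac12$, then $d_L(kx)=\min(1,Lkx)\ge\frac kKd_{LK}(x)$, which suffices. If $Kx>\frac12$, then
\[
\sum_{k=1}^K\cos(2\pi kx)\le\frac1{2\sin\pi x}\le\frac1{4x}<\frac K2 .
\]
The mean of $\sin^2(\pi kx)$ is then at least $\frac14$, and $d_L(kx)\ge\frac1\pi|\sin(\pi kx)|$.
\end{proof}

\begin{lma}\label{lma:one-runner}
Let $j\le m$. Then $1-|\psi_j(\xi,\alpha)|\gg d_H(\xi+j\alpha)^2$. If $v\le1$, then also $1-|\psi_j(\xi,\alpha)|\gg d_{H^2}(t\alpha)^2$.
\end{lma}

\begin{proof}
Put $\theta=t\alpha$, $\gamma=\xi+j\alpha$, and $f(n)=\theta\binom n2+\gamma n$. Choose a real $s$ with $\psi_j=|\psi_j|e(s)$. Since $1-\cos2\pi x\ge8\|x\|^2$,
\begin{equation}\label{eqn:defect}
1-|\psi_j|\ge8\,\EE\|f(n_j)-s\|^2 .
\end{equation}

Suppose $v\ge1$, so that $H=1$. Then $\PP(n_j=0)\gg1$, and
\[
\frac{\PP(n_j=1)}{\PP(n_j=0)}=e^{-\beta(j-1/2)}\ge e^{-2\pi}.
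\]
Hence \eqref{eqn:defect} is $\gg\|f(1)-f(0)\|^2=\|\gamma\|^2$.

Now suppose $v\le1$, and let $K=\lceil H\rceil$. We have $\PP(n_j=n)\gg1/K$ for $0\le n\le3K$, so
\[
\delta:=\frac1K\sum_{n=0}^{3K}\|f(n)-s\|^2\ll1-|\psi_j| .
\]
Averaging the identity $f(n+h+k)-f(n+h)-f(n+k)+f(n)=\theta hk$ over $1\le n,h,k\le K$ gives $K^{-2}\sum_{h,k}\|\theta hk\|^2\ll\delta$. Apply Lemma~\ref{lma:average} first in $k$ with $L=1$, and then in $h$ with $L=K$. This yields $d_{K^2}(\theta)^2\ll\delta$.

Next, $f(n+h)-f(n)=\gamma h+\theta\big(nh+\binom h2\big)$. Thus for $1\le n,h\le K$,
\[
\|\gamma h\|\le\|f(n+h)-f(n)\|+2d_{K^2}(\theta).
\]
Squaring, averaging, and using Lemma~\ref{lma:average} once more gives $d_K(\gamma)^2\ll\delta$.
\end{proof}

\begin{lma}\label{lma:many-runners}
Let $J$ be a set of at least $\eta m/2$ consecutive integers in $[1,m]$. For $|\xi|,|\alpha|\le\frac12$,
\[
\prod_{j\in J}|\psi_j(\xi,\alpha)|\le\exp\big(-cm\,(d_H(\xi)^2+d_{H^2m}(\alpha)^2)\big).
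\]
\end{lma}

\begin{proof}
Let $T=\sum_{j\in J}d_H(\xi+j\alpha)^2$. For $1\le h\le|J|/2$, comparing the terms $j$ and $j+h$ gives $|J|\,d_H(h\alpha)^2\ll T$. By Lemma~\ref{lma:average}, $m\,d_{Hm}(\alpha)^2\ll T$. Also $d_H(\xi)\le d_H(\xi+j\alpha)+d_{Hm}(\alpha)$ for each $j\in J$. So Lemma~\ref{lma:one-runner} gives
\[
\sum_{j\in J}(1-|\psi_j|)\gg T\gg m\big(d_H(\xi)^2+d_{Hm}(\alpha)^2\big).
\]
This finishes the proof if $v\ge1$.

If $v\le1$, then $m=t$. For $|\alpha|>\frac1{2t}$ we have $d_{Hm}(\alpha)\ge\frac12$, so the last bound is again enough. For $|\alpha|\le\frac1{2t}$ we have $d_{H^2}(t\alpha)=d_{H^2m}(\alpha)$, and we add the second estimate of Lemma~\ref{lma:one-runner}.
\end{proof}

The next lemma bounds a theta series by passing to a reduced basis of a plane lattice. Reduction under $\mathrm{SL}_2(\Z)$ is also how Tyler \cite[\S3]{Tyler} bounds the generating function of $t$-cores uniformly in $t$. We need a bound for each runner separately.

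\begin{lma}\label{lma:integral}
For any set $J_0$ of ten runners,
\[
\iint_{[-\frac12,\frac12]^2}\prod_{j\in J_0}|\psi_j|\,d\xi\,d\alpha\ll H^{-3}.
\]
\end{lma}

\begin{proof}
We may assume $v\le1$. Let $\theta=t\alpha$. For a suitable real $\gamma$ we have $|\psi_j|\asymp\sqrt v\,|Z|$, where
\[
Z=\sum_{x\in\Z+a_j}e^{-\pi vx^2}e\big(\tfrac12\theta x^2+\gamma x\big).
\]
In $|Z|^2$, let $h$ be the difference of the two summation variables and $y$ their mean. Poisson summation in $y$ gives
\[
|Z|^2\le\sum_{h\in\Z}e^{-\pi vh^2/2}\Big|\sum_{y\in\Z+a_j+h/2}e^{-2\pi vy^2}e(\theta hy)\Big|
\le\frac1{\sqrt{2v}}\sum_{z\in\Lambda}e^{-\pi|z|^2/2},
\]
where $\Lambda=\{(h\sqrt v,(\theta h-k)/\sqrt v):h,k\in\Z\}$.

This lattice has covolume $1$, so its shortest nonzero vector has length $\delta\ll1$. Its points lie on parallel lines at distance $1/\delta$, with spacing $\delta$ along each line. The last sum is therefore $\ll(1+\delta^{-1})(1+\delta)\ll\delta^{-1}$. It follows that
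\[
|\psi_j|^8\ll\frac{v^2}{\delta^4}\le\Xi(\theta):=\sum_{(h,k)\ne(0,0)}\Big(h^2+\frac{(\theta h-k)^2}{v^2}\Big)^{-2}.
\]
The function $\Xi$ has period $1$ and does not depend on $j$ or $\xi$. Moreover,
\[
\int_0^1\Xi(\theta)\,d\theta=2\zeta(4)v^4+\sum_{h\ne0}\int_\R\Big(h^2+\frac{y^2}{v^2}\Big)^{-2}dy\ll v=H^{-2}.
\]

Bound eight of the ten factors using $\Xi(t\alpha)$. For the other two, use Cauchy--Schwarz in $\xi$ and Parseval's identity
\[
\int_{-1/2}^{1/2}|\psi_j|^2\,d\xi=\sum_n\PP(n_j=n)^2\ll H^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
Take a run of at least $\eta m$ consecutive integers in $I\cap[1,m]$. Let $J_0$ consist of its first ten elements, and $J$ of the rest. The first assertion is Lemma~\ref{lma:many-runners}. Outside $\mathfrak M$, the same lemma bounds the product over $J$ by $e^{-cm}$, and Lemma~\ref{lma:integral} bounds the integral of the product over $J_0$.
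\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Moments}

Define the random vectors
\[
V_j=\Big(\frac{n_j}H,\ \frac{w_j(n_j)}{H^2m}\Big).
\]

\begin{lma}\label{lma:moments}
For $p=2,3$, we have $\sum_{j=1}^t\EE|V_j|^p\ll m$.
\end{lma}

\begin{proof}
Let $Y_j=\beta(w_j(n_j)-n_j/2)=\pi v(x_j^2-a_j^2)\ge0$. By \eqref{eqn:scales}, $|V_j|\ll|n_j|/H+Y_j$.

Suppose $v\le1$. Then $x_j$ takes each value $x$ with probability $\ll H^{-1}e^{-\pi x^2/H^2}$. Since $|n_j|\le2|x_j|$ and $Y_j\le\pi x_j^2/H^2$, each of the $t=m$ summands is bounded.

Suppose $v\ge1$. If $n_j=0$, then $V_j=0$. Otherwise
\[
Y_j=\pi v|n_j|(|n_j|-1)+\beta s,\qquad s=\begin{cases}j-\frac12&\text{if }n_j>0,\\ t-j+\frac12&\text{if }n_j<0.\end{cases}
\]
So $|V_j|\ll1+Y_j$, and each value of $n_j$ has probability at most $e^{-Y_j}$. Hence
\[
\EE|V_j|^p\ll e^{-\beta(j-1/2)/2}+e^{-\beta(t-j+1/2)/2},
\]
and the sum over $j$ is $\ll1/\beta\ll m$.
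\end{proof}

\begin{lma}\label{lma:means}
We have $\EE\sum_jn_j=0$ and $\EE\sum_jw_j(n_j)=N+O(1/\beta)$.
\end{lma}

\begin{proof}
The first claim holds because $n_{t+1-j}$ has the law of $-n_j$. With $q=e^{-\beta}$, the Jacobi triple product gives
\[
\prod_{j=1}^t\sum_{n\in\Z}q^{w_j(n)-n/2}=\prod_{i\ge1}(1-q^{ti})^t(1+q^{i-1/2})^2 .
\]
Taking the logarithmic derivative,
\[
\EE\sum_jw_j(n_j)=2\sum_{i\ge1}\frac{i-\frac12}{e^{\beta(i-1/2)}+1}-t^2\sum_{i\ge1}\sigma(i)e^{-2\pi iv}.
\]
On $(0,\infty)$, the function $2x/(e^{\beta x}+1)$ has integral $\pi^2/(6\beta^2)=t^2/(24v^2)$ and total variation $O(1/\beta)$. The right side is thus $t^2A(v)+O(1/\beta)$.
\end{proof}

\subsection{The functions $\rho_v$ and $D$}

\begin{lma}\label{lma:rho}
The function $\rho_v$ is decreasing, and $\rho_v(u)+\rho_v(-u)=1$. For $u\ge0$ we have $\rho_v(u)\le e^{-2\pi vu}$, and also $\rho_v(u)\ll e^{-\pi vu^2}$ if $v\le1$.
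\end{lma}

\begin{proof}
Cancel $e^{-\pi vu^2}$ in \eqref{eqn:rho}, leaving the terms $e^{-\pi vh^2-2\pi vhu}$. Those with $h>0$ decrease in $u$ and those with $h<0$ increase, which gives monotonicity. Pairing $h$ with $-h$ gives the symmetry and the first bound. If $v\le1$, the denominator in \eqref{eqn:rho} is $\asymp v^{-1/2}$ and the numerator is $\ll v^{-1/2}e^{-\pi vu^2}$.
\end{proof}

\begin{lma}\label{lma:D}
Let $G=1/D$ and $K=\beta^{-1}D'/D$.
\begin{enumerate}[(i)]
\item The function $K$ is increasing, $K(0)=\frac12$, and $|K(y)-\frac yt-\frac12|\le1$.
\item On $[0,\infty)$, the function $G$ is decreasing and $G(x)^2\ll M(x)/m$.
\item We have $M(0)\gg m$.
\end{enumerate}
\end{lma}

\begin{proof}
\leavevmode
\begin{enumerate}[(i)]
\item As a positive sum of exponentials, $D$ is log-convex, so $K$ increases. The substitution $k\mapsto1-k$ gives $K(0)=\frac12$. The substitution $k\mapsto k+1$ gives $D(y+t)=e^{\beta(y+t)}D(y)$, and so $K(y+t)=K(y)+1$.
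\item For $y\ge0$, use part (i) and $D(y)\ge e^{\beta y}$ to get
\[
0<-G'(y)\le\beta\Big(\frac32+\frac yt\Big)e^{-\beta y}\le\frac{3\beta}2+\frac1t\ll\frac1m .
\]
Thus $G\ge\frac12G(x)$ on an interval of length $\gg mG(x)$ starting at $x$.
\item By \eqref{eqn:D-theta}, $\frac12=\rho_v(0)=\sum_{k\ge0}G(kt)\le G(0)+M(0)/t$. Either $M(0)\ge t/4$, or $G(0)\ge\frac14$ and part (ii) applies.\qedhere
\end{enumerate}
\end{proof}

\section{A uniform local limit theorem}\label{sec:llt}

For a set $I$ of runners, let
\[
U_I=\frac1{\sqrt m}\sum_{j\in I}(V_j-\EE V_j),
\]
and let $C_I$ be its covariance matrix under $\PP$. We omit the subscript when $I=\{1,\dots,t\}$. The vector $U_I$ takes values in a coset $\mathcal L_I$ of $(Hm^{1/2})^{-1}\Z\times(H^2m^{3/2})^{-1}\Z$.

\begin{thm}\label{thm:llt}
Fix $\eta>0$. Uniformly over $\eta$-large sets $I$, the eigenvalues of $C_I$ are $\asymp_\eta1$, and
\[
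\sup_{u\in\mathcal L_I}\big|H^3m^2\,\PP(U_I=u)-\varphi_{C_I}(u)\big|\to0\qquad\text{as }m\to\infty .
\]
\end{thm}

For the full set of runners, this has the same content as the leading term of Tyler's formula \cite{Tyler} for the number of $t$-cores. Proper subsets are what give access to the shape.

\begin{proof}
Put $z=(Hm^{1/2}\xi,H^2m^{3/2}\alpha)$, so that $|\EE\,e(z\cdot U_I)|=\prod_{j\in I}|\psi_j(\xi,\alpha)|$. The rectangle $\mathfrak M$ becomes the square $Q=[-\frac12\sqrt m,\frac12\sqrt m]^2$. By Proposition~\ref{prop:fourier},
\begin{equation}\label{eqn:domination}
|\EE\,e(z\cdot U_I)|\le e^{-c|z|^2}\qquad(z\in Q),
\end{equation}
with $c=c(\eta)$. Expanding at $z=0$ bounds the eigenvalues of $C_I$ from below, and Lemma~\ref{lma:moments} bounds them from above.

Fourier inversion and the second part of Proposition~\ref{prop:fourier} give
\[
H^3m^2\,\PP(U_I=u)=\int_Qe(-z\cdot u)\,\EE\,e(z\cdot U_I)\,dz+O_\eta(m^2e^{-cm}).
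\]
It is enough to consider a sequence of parameters along which $C_I$ converges, say to $C_\infty$. Lemma~\ref{lma:moments} with $p=3$ verifies Lyapunov's condition. Hence $\EE\,e(z\cdot U_I)\to\exp(-2\pi^2z\cdot C_\infty z)$ for each $z$. By \eqref{eqn:domination} and dominated convergence, the integral is $\varphi_{C_\infty}(u)+o(1)$ uniformly in $u$.
\end{proof}

\begin{cly}\label{cly:transfer}
Fix $\eta>0$, and let $J$ be a set of runners whose complement $I$ is $\eta$-large. The law of $(n_j)_{j\in J}$ under $\PP_N$ has density
\[
R_J=\frac{\varphi_{C_I}(-U_J)}{\varphi_C(0)}+o(1)
\]
with respect to its law under $\PP$, with uniform error. In particular, $R_J\ll_\eta1$.
\end{cly}

\begin{proof}
The event \eqref{eqn:event} has the form $U=u_0$. Lemma~\ref{lma:means} and \eqref{eqn:scales} show that $|u_0|\ll m^{-1/2}$. By independence, the density at a point where $U_J=u$ is $\PP(U_I=u_0-u)/\PP(U=u_0)$. Apply Theorem~\ref{thm:llt} to the numerator and the denominator.
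\end{proof}

\section{The limit shape}\label{sec:shape}

\subsection{Proof of Theorem \ref{thm:shape}}

We start with part (ii). The number of beads to the right of $y$ on runner $j$ is $B_{y/t}(x_j)$. By \eqref{eqn:one-point} and the monotonicity and symmetry in Lemma~\ref{lma:rho},
\[
y+2\sum_j\EE B_{y/t}(x_j)=y+2\int_y^\infty\rho_v(s/t)\,ds+O(1)=\sqrt N\,\Omega_\kappa(y/\sqrt N)+O(1).
\]
Together with \eqref{eqn:profile}, this gives, for every real $y$,
\begin{equation}\label{eqn:centered}
\omega_\lambda(y)-\sqrt N\,\Omega_\kappa(y/\sqrt N)=2\sum_{j=1}^t\big(B_{y/t}(x_j)-\EE B_{y/t}(x_j)\big)+O(1).
\end{equation}

Split the sum into the ranges $j\le m/2$ and $j>m/2$. Each range has $\frac13$-large complement. By Corollary~\ref{cly:transfer}, the second moment of each piece under $\PP_N$ is at most a constant times its variance under $\PP$.

Since $B_{y/t}(x_j)$ is a $1$-Lipschitz function of $n_j$, that variance is at most $\sum_j\Var n_j$. By Lemma~\ref{lma:moments} and \eqref{eqn:scales}, this is $\ll H^2m\asymp N/m$. Dividing by $N$ proves part (ii).

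For part (i), note that $\bar\omega_\lambda$ and $\Omega_\kappa$ are $1$-Lipschitz. Part (ii), applied on a fine finite grid, gives uniform convergence in probability on any fixed interval $[-L,L]$.

Both $\bar\omega_\lambda(x)-|x|$ and $\Omega_\kappa(x)-|x|$ are nonnegative and decrease as $x$ moves away from $0$. The first has integral $2$, so it is at most $2/L$ at $x=\pm L$. The second is then at most $2/L+o(1)$ there. The same bounds hold for all $|x|\ge L$, and we let $L\to\infty$.

For part (iii), \eqref{eqn:A} gives $\kappa\sim4\pi v$ as $\kappa\to0$ and $\kappa\sim24v^2$ as $\kappa\to\infty$. By Lemma~\ref{lma:rho}, $\rho_v(y/\sqrt\kappa)\ll e^{-cy}$ for $y\ge0$, uniformly in $\kappa$. By dominated convergence, it suffices to find the pointwise limits of $\rho_v(y/\sqrt\kappa)$.

As $\kappa\to0$, the two sums in \eqref{eqn:rho} are Riemann sums, and
\[
\rho_v(y/\sqrt\kappa)\to\frac1{\sqrt\pi}\int_{y/2}^\infty e^{-w^2}\,dw .
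\]
As $\kappa\to\infty$, the terms $h=\pm\frac12$ dominate, and
\[
\rho_v(y/\sqrt\kappa)\to\frac1{1+e^{\pi y/\sqrt6}} .
\]
Integrating these gives $\Omega_0$ and $\Omega_\infty$.\qed

\subsection{Proof of Theorem \ref{thm:clt}}

Here $m\asymp t$ and $H\asymp1$. Fix $u_1,\dots,u_r$. Constants may depend on these points and on the limit of $\kappa$. For a set $I$ of runners, let $W_I\in\R^r$ have coordinates
\[
t^{-1/2}\sum_{j\in I}\big(B_{u_i}(x_j)-\EE B_{u_i}(x_j)\big).
\]
By \eqref{eqn:centered}, we must find the limit law of $2W_{\{1,\dots,t\}}$ under $\PP_N$.

Fix $0<\eta<\frac12$. Let $I=\{j:j\le\eta m\}$, and let $J$ be its complement. Under $\PP$, the vectors $(W_I,U_I)$ and $(W_J,U_J)$ converge by Lyapunov's theorem to independent Gaussian vectors $(W_I',U_I')$ and $(W_J',U_J')$. Their covariances are limits of Riemann sums over the points $a_j\in(-\frac12,\frac12)$.

Put $W'=W_I'+W_J'$ and $U'=U_I'+U_J'$. The variable $X\bmod1$ is uniform, and the law of $X$ given $X\equiv a_j$ is that of $x_j$ at the limiting value of $v$. Also $n_j=x_j-a_j$ and $w_j(n_j)=\frac t2(x_j^2-a_j^2)+\frac12n_j$. So the joint covariance of $W'$ and $U'$ is the Gram matrix, for $\langle\cdot,\cdot\rangle$, of the $B_{u_i}$ and of nonzero multiples of $x$ and $x^2$. Conditionally on $U'=0$, the vector $W'$ is therefore centered Gaussian with covariance $\langle B_{u_i}^\perp,B_{u_k}^\perp\rangle$.

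By Corollary~\ref{cly:transfer}, for bounded continuous $F$,
\[
\EE_NF(W_J)=\EE\Big[F(W_J)\frac{\varphi_{C_I}(-U_J)}{\varphi_C(0)}\Big]+o(1)\longrightarrow\EE\big[F(W_J')\mid U'=0\big].
\]
The set $J$ is $\frac13$-large. Applying the same corollary with $I$ and $J$ exchanged gives $\EE_N|W_I|^2\ll\eta$, with a constant independent of $\eta$. Conditioning cannot increase a Gaussian covariance, so also $\EE[\,|W_I'|^2\mid U'=0]\ll\eta$. Letting $\eta\to0$ completes the proof.\qed

\subsection{Proof of Corollary \ref{cly:core}}

Put $\beta_0=\pi/\sqrt{6n}$, $N_0=t^2A(v_0)$, and $m_0=\min(t,\sqrt n)$. Then $\beta_0t=2\pi v_0$ and $\beta_0N_0\asymp m_0$.

Let $\mathbf Q$ be the probability measure on all partitions $\mu$ with weights proportional to $e^{-\beta_0|\mu|}$. A partition corresponds bijectively to its $t$-core $\lambda$ together with its $t$-quotient $(\mu^{(1)},\dots,\mu^{(t)})$, and $|\mu|=|\lambda|+t\sum_j|\mu^{(j)}|$ \cite[\S2.7]{JK}. These $t+1$ partitions are therefore independent under $\mathbf Q$.

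Let $p(w)$ be the number of partitions of $w$. We use the classical estimates \cite{HR}
\[
p(w)\asymp\frac{e^{\pi\sqrt{2w/3}}}{w+1},\qquad\sum_{w\ge0}p(w)e^{-yw}\asymp\sqrt y\,e^{\pi^2/(6y)}\quad(0<y\le1).
\]
They show that a random partition with weights $e^{-y|\mu|}$ has size $w$ with probability
\[
\asymp\frac1{\sqrt y\,(w+1)}\exp\Big(-y\Big(\sqrt w-\frac\pi{\sqrt6\,y}\Big)^2\Big)\ll y^{3/2}.
\]
Taking $y=\beta_0$ and $w=n$ gives $\mathbf Q(|\mu|=n)\asymp\beta_0^{3/2}$. Applying the upper bound to $\mu^{(1)}$ gives
\[
\mathbf Q\big(|\mu|=n\mid\lambda\big)\ll\min(1,t\beta_0)^{3/2}.
\]
So conditioning on $|\mu|=n$ multiplies the probability of any event concerning $\lambda$ by $O(m_0^{3/2})$.

The generating function of $t$-cores is
\[
F(y)=\sum_\lambda e^{-y|\lambda|}=\prod_{i\ge1}\frac{(1-e^{-tiy})^t}{1-e^{-iy}}.
\]
As in Lemma~\ref{lma:means}, $-(\log F)'(y)=t^2A(ty/2\pi)+O(1/y)$. For $\varepsilon>0$ and $0<\delta<\frac12$, Markov's inequality gives
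\begin{align*}
\mathbf Q\big(|\lambda|\ge(1+\varepsilon)N_0\big)&\le\frac{F((1-\delta)\beta_0)}{F(\beta_0)}e^{-\delta\beta_0(1+\varepsilon)N_0}\\
&\ll\exp\Big(\delta\beta_0N_0\Big(\frac{A((1-\delta)v_0)}{A(v_0)}-1-\varepsilon\Big)\Big).
\end{align*}
By \eqref{eqn:A}, the function $u\mapsto\log A(e^u)$ has linear asymptotes at $\pm\infty$, so it is uniformly continuous. For $\delta$ small in terms of $\varepsilon$, the last bound is thus $\ll e^{-c(\varepsilon)m_0}$. The lower tail is bounded in the same way using $(1+\delta)\beta_0$.

Since $m_0^{3/2}e^{-c(\varepsilon)m_0}\to0$, the first claim follows. The number of partitions of $n$ with a given core depends only on the size of that core, so $\lambda$ is uniform conditionally on $|\lambda|$. As $N_0\to\infty$, parts (i) and (iii) of Theorem~\ref{thm:shape} give the second claim.\qed

\section{The largest part}\label{sec:edge}

\subsection{Proof of Theorem \ref{thm:edge}}

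By Lemma~\ref{lma:D}, $e^{-M(x)}$ increases continuously from $o(1)$ to $1$ on $[0,\infty)$. Since $\PP_N(\lambda_1\le x)$ is also monotone, it suffices to fix $z>0$, choose $x$ with $M(x)=z$, and show that $\PP_N(\lambda_1\le x)\to e^{-z}$. Note that $x\to\infty$, because $G\le1$ and $M(0)\to\infty$.

Let $E_j$ be the event that the last bead on runner $j$ exceeds $x-\frac12$, and let $p_j=\PP(E_j)$. Then $\lambda_1\le x$ exactly when none of the $E_j$ occurs. Lemma~\ref{lma:D} gives $G(x-\frac12)\ll_zm^{-1/2}$. By \eqref{eqn:one-point} and the monotonicity of $G$,
\begin{equation}\label{eqn:poisson}
\sum_jp_j=M(x)+O\big(G(x-\tfrac12)\big)\to z,\qquad\max_jp_j\le G(x-\tfrac12)+\frac{M(x-\frac12)}t\to0 .
\end{equation}

Fix $r\ge1$, and let $J$ be a set of $r$ runners. Its complement $I$ is $\frac1{2r+2}$-large, so $R_J\ll_r1$. Lemma~\ref{lma:moments} with $p=3$ gives
\[
|\EE V_j|\ll m^{1/3},\qquad\EE|V_j|^2\ll m^{2/3},\qquad\sum_j\PP(|V_j|>m^{2/5})\ll m^{-1/5}.
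\]
Hence $C_I=C+o(1)$. If $|V_j|\le m^{2/5}$ for all $j\in J$, then $U_J=o(1)$, and Corollary~\ref{cly:transfer} gives $R_J=1+o(1)$ uniformly. Summing over $J$ and using \eqref{eqn:poisson},
\[
\sum_{|J|=r}\PP_N\Big(\bigcap_{j\in J}E_j\Big)=(1+o(1))\sum_{|J|=r}\prod_{j\in J}p_j+O_r\Big(m^{-1/5}\Big(\sum_jp_j\Big)^{r-1}\Big)\longrightarrow\frac{z^r}{r!} .
\]
By the method of moments, the number of events $E_j$ that occur is asymptotically Poisson with mean $z$ under $\PP_N$.\qed

\subsection{Proof of part (i) of Theorem \ref{thm:phases}}

We have $v=o(\log t)$. This is clear for $v\le1$. For $v\ge1$, it holds because $v\asymp t/\sqrt N=o(\log N)$ and $t\gg\sqrt N$.

Put
\[
y_*=t\sqrt{\frac{\log t}{\pi v}}=\sqrt{\frac{2t\log t}\beta}.
\]
Let $y=\theta y_*$, with $\theta$ in a compact subset of $(0,\infty)$. Then $y/t\to\infty$, and
\[
s:=\frac t{\beta y}=\frac{y}{2\theta^2\log t}=o(y).
\]
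By part (i) of Lemma~\ref{lma:D}, $\beta sK(y')\to1$ uniformly for $y'=y+O(s)$. Hence $G(y+ws)/G(y)\to e^{-w}$ for each $w$. Log-convexity of $D$ bounds this ratio by $e^{-\beta sK(y)w}$. Dominated convergence now gives
\begin{equation}\label{eqn:gumbel}
M(y+hs)\sim e^{-h}sG(y).
\end{equation}

The sum in \eqref{eqn:D-theta} is $He^{O(1+v)}$, so $\log(HG(y))=-(\theta^2+o(1))\log t$. Also
\[
\frac sH=\frac t{2\theta\sqrt{\pi\log t}\,\max(1,\sqrt v)}=t^{1+o(1)}.
\]
Thus $M(\theta y_*)=t^{1-\theta^2+o(1)}$, which forces $x_0\sim y_*$.

Taking $y=x_0$ in \eqref{eqn:gumbel} gives $M(x_0+hs)\to e^{-h}$, where $s\sim x_0/(2\log t)$. The limit law follows from Theorem~\ref{thm:edge}. Finally, if $t=o(\sqrt N)$, then $v\sim t^2/(4\pi N)$, and so $y_*\sim2\sqrt{N\log t}$.\qed

\subsection{Proof of parts (ii) and (iii) of Theorem \ref{thm:phases}}

In both cases $t\gg_k\sqrt N\log N$, so $v\gg_k\log N$. By \eqref{eqn:A},
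\[
N=\frac{\pi^2}{6\beta^2}\big(1+O(v^2e^{-2\pi v})\big),
\]
and therefore $\beta=b\,(1+o(1/\log N))$. We may thus replace $b$ by $\beta$ in the hypotheses and in the conclusions.

Let $T_l(y)$ be the term of index $l$ in $D(y)$. Then
\begin{equation}\label{eqn:ratio}
T_{l+1}(y)/T_l(y)=e^{\beta(y-lt)},\qquad\text{and}\qquad\beta t\to\infty .
\end{equation}

For part (ii), substitute $y=\frac{(k-1)t}2+\frac{w-\log\beta}{k\beta}$. Then $T_k(y)=e^w/\beta$, and for fixed $w$,
\[
\beta\big(y-(k-1)t\big)=\frac{w-\Delta_k}k\to+\infty,\qquad\beta(y-kt)=\frac{w-\Delta_{k+1}}k\to-\infty .
\]
By \eqref{eqn:ratio}, $D(y)\sim T_k(y)$. Since $D\ge T_k$ everywhere, dominated convergence shows that the value of $M$ at the point $w=h$ tends to $\frac1k\int_h^\infty e^{-w}\,dw=e^{-h}/k$.

For part (iii), substitute $y=kt+w/\beta$. Then $T_k(y)=e^{\Delta_{k+1}+kw}/\beta$ and $T_{k+1}(y)=e^wT_k(y)$. By \eqref{eqn:ratio}, all the other terms together are $o(T_k(y))$ for fixed $w$. Using $D\ge T_k$ for domination again,
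\[
M\Big(kt+\frac h\beta\Big)\to e^{-a}\int_h^\infty\frac{e^{-kw}}{1+e^w}\,dw .
\]
In both cases, Theorem~\ref{thm:edge} gives the result.\qed

\begin{thebibliography}{99}

\bibitem{AS} A. Ayyer and S. Sinha, \textit{The size of $t$-cores and hook lengths of random cells in random partitions}, arXiv:1911.03135.

\bibitem{EL} P. Erd\H{o}s and J. Lehner, \textit{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. \textbf{8} (1941), 335--345.

\bibitem{Fristedt} B. Fristedt, \textit{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem{GKS} F. Garvan, D. Kim, and D. Stanton, \textit{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{GO} A. Granville and K. Ono, \textit{Defect zero $p$-blocks for finite simple groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 331--347.

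\bibitem{HR} G. H. Hardy and S. Ramanujan, \textit{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{JK} G. James and A. Kerber, \textit{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Lam} T. Lam, \textit{The shape of a random affine Weyl group element and random core partitions}, arXiv:1102.4405.

\bibitem{LO} S. Linusson and A. \"Ozdemir, \textit{The $k$-Plancherel measure and a finite Markov chain}, arXiv:2512.24346.

\bibitem{LP} N. Lulov and B. Pittel, \textit{On the random Young diagrams and their cores}, J. Combin. Theory Ser. A \textbf{86} (1999), 245--280.

\bibitem{Morotti} L. Morotti, \textit{On divisibility by primes in columns of character tables of symmetric groups}, Arch. Math. \textbf{114} (2020), 361--365.

\bibitem{Rostam} S. Rostam, \textit{Core size of a random partition for the Plancherel measure}, arXiv:2111.05970.

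\bibitem{Tyler} M. Tyler, \textit{Asymptotics for $t$-core partitions and Stanton's conjecture}, arXiv:2406.02982.

\bibitem{Vershik} A. M. Vershik, \textit{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl. \textbf{30} (1996), 90--105.

\bibitem{Yang} C. Yang, \textit{The $n$-point function of $t$-core partitions and topological vertex}, arXiv:2604.14542.

\end{thebibliography}

\end{document}
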